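\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Spec}{Spec}

\title[Rational length spectra]{Rational length spectra of mapping class groups on graphs of curves and arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study cocompact actions of the mapping class group on graphs built from curves and arcs. On every such graph, hyperbolic or not, a power of each pseudo-Anosov preserves a geodesic, and the asymptotic translation lengths of pseudo-Anosovs form a discrete set of rational numbers. If the graph is hyperbolic, the whole length spectrum is rational and discrete. If it is equivariantly quasi-isometric to the curve graph, there is a common denominator. In contrast, Bowditch's theorem fails for the arc graph. On each punctured surface of genus at least $8$ every denominator occurs, and some loxodromic has no power that preserves a geodesic.
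\end{abstract}

\maketitle

\section{Introduction}

An automorphism $f$ of a connected graph $\G$ with edge metric $d$ has \emph{asymptotic translation length}
$$\tau(f)=\lim_{n\to\infty}\frac{d(x,f^nx)}{n},$$
where $x$ is any vertex. For a group $G$ acting on $\G$, the set $\Spec(G,\G)$ of these numbers is the \emph{length spectrum}. If $f^k$ translates a bi-infinite geodesic, then $k\tau(f)$ is an integer. In general $\tau(f)$ can be irrational, even on a Cayley graph \cite{Con}.

For Cayley graphs of hyperbolic groups, the spectrum consists of rational numbers with a common denominator, by Gromov \cite{Gro} and Delzant \cite{Del}. Bowditch \cite{Bow} proved the same for the mapping class group $\Mod(S)$ acting on the curve graph $\CC(S)$, which is locally infinite: a uniform power of every pseudo-Anosov preserves a geodesic. Webb \cite{Web} made the power effective. Baik--Seo--Shin \cite{BSS} isolated the \emph{finiteness property} behind these results and proved rationality for right-angled Artin groups acting on extension graphs. Genevois \cite{Gen} extended this to crossing and contact graphs of quasi-median graphs.

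The curve graph is one of many graphs on which $\Mod(S)$ acts. Their coarse geometry has a uniform description in terms of subsurface projections \cite{MS,Vok}, but coarse geometry does not determine exact lengths. Moreover, the tight geodesics used by Bowditch are defined by an operation specific to the curve graph. Two other cases have been treated by separate methods. Irmer \cite{Irm} proved rationality for pseudo-Anosovs on the pants graph. Strenner \cite{Str}, using work of Minsky--Taylor \cite{MT}, computed translation lengths on the arc graph for pseudo-Anosovs whose singularities all lie at punctures.

Our aim is to treat all such graphs at once. Throughout, $S$ is a connected orientable surface of finite type with $\xi(S)=3\cdot\text{genus}+\#\text{punctures}-3\ge2$, and $G$ is a group between the pure mapping class group $\PMod(S)$ and $\Mod(S)$. A \emph{domain} is a connected essential subsurface, possibly an annulus, other than a pair of pants. We write $\Mod(U)$ for the group of pure mapping classes supported in a domain $U$.

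\begin{defn*}[Geometric graph]
A connected graph $\G$ with a simplicial action of $G$ is \emph{geometric} if it has finitely many orbits of edges and there is an equivariant finite-to-one map $\sigma$ from its vertices to nonempty finite sets of curves, such that $\Mod(U)$ fixes $v$ whenever the domain $U$ is disjoint from $\sigma(v)$.
\end{defn*}

Every connected $G$-graph whose vertices are finite sets of curves and arcs, and which has finitely many orbits of edges, is geometric. This includes the arc graph, the arc and curve graph, the pants graph, the Hatcher--Thurston graph and the flip graph. It also includes the separating and nonseparating curve graphs when they are connected, and the $k$-curve graph, in which curves are adjacent if they meet at most $k$ times. We call a set of real numbers \emph{discrete} if it meets each bounded interval in a finite set.

\begin{thmalpha}[Main Theorem]\label{thm:main}
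Let $\G$ be a geometric graph.
\begin{enumerate}
\item Every pseudo-Anosov in $G$ has a power that preserves a geodesic of $\G$. The asymptotic translation lengths of the pseudo-Anosovs form a discrete set of rational numbers.
\item If $\G$ is hyperbolic, then $\Spec(G,\G)$ is a discrete set of rational numbers.
\item If $\G$ is equivariantly quasi-isometric to $\CC(S)$, then the power in \textup{(1)} can be chosen uniformly, and $\Spec(G,\G)$ has a common denominator.
\end{enumerate}
\end{thmalpha}

All three parts follow from one estimate. A domain $W$ is a \emph{witness} if no $\sigma(v)$ is disjoint from it. For example, $S$ is a witness. Let $H_W$ be the group of pure mapping classes supported in the complement of $W$, and let $\tau_W$ denote translation length on $\CC(W)$.

\begin{thmalpha}\label{thm:axis}
For every geometric graph $\G$ and every $\rho\ge1$, there is $\kappa$ with the following property. Let $W$ be a non-annular witness that is disjoint from no witness. Suppose $f\in G$ preserves $W$, is pseudo-Anosov on $W$, and satisfies $\tau(f)\le\rho\,\tau_W(f)$. Then $f^k\eta$ translates a geodesic of $\G$ for some $1\le k\le\kappa$ and $\eta\in H_W$, and $k\tau(f)$ is an integer.
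\end{thmalpha}

One might expect that, on a hyperbolic graph, $\eta$ is unnecessary and $\kappa$ is independent of $\rho$. Both expectations fail for the arc graph $\A(S)$, whose vertices are the essential arcs between punctures and whose edges join arcs with disjoint interiors. This graph is hyperbolic by Masur--Schleimer \cite{MS}.

\begin{thmalpha}\label{thm:arc}
Let $S$ have genus at least $8$ and at least one puncture.
\begin{enumerate}
\item For every $q\ge2$, each number in $\frac1q\Z$ that is at least $3q^2$ is the asymptotic translation length of a pseudo-Anosov on $\A(S)$. In particular, $\Spec(\Mod(S),\A(S))$ maps onto $\mathbb{Q}/\Z$.
\item There is $f\in\Mod(S)$ with $\tau(f)=1$ on $\A(S)$ such that no nontrivial power of $f$ preserves a geodesic.
\end{enumerate}
\end{thmalpha}

The finiteness property gives an invariant geodesic for a power of each loxodromic \cite[Section 3]{BSS}. So the action on the arc graph does not have this property, although its spectrum is rational and discrete.

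In Section \ref{sec:minimal} we replace tight geodesics by geodesics of least total intersection with a fixed filling system. If such a geodesic made a short excursion with large projection to a domain, we could reglue it inside the domain and lower the intersection. This develops two earlier ideas: Irmer's removal of twisting in annuli \cite{Irm}, and the minimization of intersections by Birman--Margalit--Menasco \cite{BMM}. In Section \ref{sec:rational} we show that these geodesics frequently pass through vertices that are weakly tight in the sense of Watanabe \cite{Wat1}, and we prove Theorem \ref{thm:axis} by counting them. Section \ref{sec:discrete} deduces Theorem \ref{thm:main}. In Section \ref{sec:examples} we prove Theorem \ref{thm:arc} by storing an integer in the twisting of an arc and passing it from one annulus to the next.

\section{Preliminary}\label{sec:prelim}

\subsection{Subsurface projections}

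Curves are simple, essential and nonperipheral, and curves and domains are taken up to isotopy. A \emph{system} is a finite set of curves. It is \emph{$D$-bounded} if it has at most $D$ curves, any two of which meet at most $D$ times. There are finitely many $\PMod(S)$-orbits of $D$-bounded systems.

A system \emph{misses} a domain $U$ if it can be isotoped off $U$, and \emph{cuts} $U$ otherwise. We write $V\sqsubseteq U$ if $V$ can be isotoped into $U$. This allows $V$ to be \emph{peripheral} in $U$, that is, an annulus parallel to a component of $\partial U$. Such an annulus also counts as disjoint from $U$. Two domains \emph{overlap} if they are neither disjoint nor nested. In that case the boundary of each cuts the other.

Let $\pi_U$ be the projection to the curve graph $\CC(U)$ defined in \cite{MM2}, and put $d_U(X,Y)=\operatorname{diam}(\pi_UX\cup\pi_UY)$. If $U$ is not an annulus, each essential arc of $U$ lies in a pair of pants formed by a neighborhood of the arc and the boundary components it meets. The nonperipheral boundary curves of these pants are the \emph{surgery curves} of the arc. The set $\pi_U(c)$ consists of the surgery curves of the arcs of $c\cap U$, or of $c$ itself if $c\subset U$.

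The graphs $\CC(U)$ are hyperbolic \cite{MM1}. There is a constant $C=C(S,D)$ such that the following hold for all $D$-bounded systems $X$, whenever the projections involved are nonempty. Item (P2) is Behrstock's inequality \cite{Beh}, and for the others see \cite{MM2}.
\begin{enumerate}
\item[(P1)] $\pi_UX$ has diameter at most $C$.
\item[(P2)] If $U,V$ overlap and $d_U(X,\partial V)>C$, then $X$ cuts $V$ and $d_V(X,\partial U)\le C$.
\item[(P3)] Let $V\sqsubseteq U$ be nonperipheral and different from $U$. A geodesic of $\CC(U)$ whose vertices all cut $V$ has projection of diameter at most $C$ to $V$. Also, two given multicurves have $d_V>C$ for only finitely many $V$.
\item[(P4)] If $V\sqsubseteq U$ is nonperipheral, then $X$ cuts $V$ if and only if $\pi_UX$ does, and $d_V(X,\pi_UX)\le C$.
\item[(P5)] If $\phi\in\Mod(U)$, and $V$ is disjoint from $U$ and not peripheral in $U$, then $d_V(X,\phi X)\le C$. If $V$ is an annulus with Dehn twist $T$, then $d_V(X,T^kX)$ is within $C$ of $|k|$, and the sets $\pi_V(T^kX)$ are $C$-dense in $\CC(V)$.
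\end{enumerate}
We use three further results. Their constants depend only on $S$ and the indicated data.
\begin{enumerate}
\item[(P6)] (Choi--Rafi \cite{CR}; see also \cite{Wat2}.) For every $R$ there is $R'$ with the following property. If two curves in a non-annular domain $U$ have $d_V\le R$ for every $V\sqsubseteq U$ cut by both, then they meet at most $R'$ times.
\item[(P7)] (Watanabe \cite{Wat1}.) For every $R$ there is $R'$ such that any set of more than $R'$ curves contains three curves that cut a common domain $V$ and have pairwise distance $d_V>R$.
\item[(P8)] (Bowditch \cite{Bow}; for the Farey graph see \cite{BKKS}.) There is $m_0$ such that, for every non-annular domain $W$, the $m_0$-th power of each pseudo-Anosov of $W$ translates a geodesic of $\CC(W)$. In particular, $\tau_W\ge1/m_0$ on pseudo-Anosovs.
\end{enumerate}

\subsection{Geometric graphs}

For an arc $e$ between punctures, let $\sigma(e)$ be the set of essential boundary curves of a neighborhood of $e$ and its punctures. These curves cut off a pair of pants containing $e$. Hence $\sigma$ is finite-to-one, and a domain is disjoint from $e$ if and only if it is disjoint from $\sigma(e)$. This shows that the graphs listed in the introduction are geometric.

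Fix a geometric graph $\G$. Choose $D$ so that $\sigma(v)\cup\sigma(v')$ is $D$-bounded for each edge $vv'$, and so that some $D$-bounded system fills $S$. From now on \emph{bounded system} means $D$-bounded system. We write $v$ for $\sigma(v)$ in projections and intersection numbers. The letter $C$ denotes a constant depending only on $S$ and $\G$, which may increase from line to line. By (P1), adjacent vertices that cut $U$ have $d_U\le C$.

\begin{lem}\label{lem:elliptic}
Let $V_1,\dots,V_r$ be pairwise disjoint domains, none of which is a witness. Then the group generated by the $\Mod(V_i)$ has bounded orbits in $\G$.
\end{lem}

\begin{proof}
The groups $\Mod(V_i)$ commute, and each fixes a vertex $x_i$. For $\eta_i\in\Mod(V_i)$ we have $d(x,\eta_1\cdots\eta_rx)\le\sum d(x,\eta_ix)\le2\sum d(x,x_i)$.
\end{proof}

\section{Minimal paths}\label{sec:minimal}

Let $a$ be a bounded filling system. A path $v_0,\dots,v_n$ in $\G$ is \emph{$a$-minimal} if it minimizes $\sum_t i(a,v_t)$ among all paths with the same length and endpoints. Here $i$ is the geometric intersection number, summed over pairs of curves. Any two vertices are joined by an $a$-minimal geodesic. We need two lemmas to control the projections of such a path.

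\begin{lem}\label{lem:adjust}
Let $F\subset S$ be a subsurface with $\pi_1$-injective components, and let $y$ be a bounded system. There is a product $\psi$ of elements of the groups $\Mod(V)$, for domains $V\subset F$, such that $d_V(a,\psi y)\le C$ for every domain $V\subset F$ cut by $\psi y$.
\end{lem}

\begin{proof}
Since there are finitely many orbits of bounded systems, we may enlarge $y$ to a filling system, at the cost of a uniform increase of $D$. Let $U$ be a component of $F$ that is a non-annular domain. Then $\pi_Ua$ and $\pi_Uy$ are uniformly bounded filling systems of $U$, and such systems fall into finitely many $\Mod(U)$-orbits. So an element of $\Mod(U)$ moves $\pi_Uy$ to a system having uniformly bounded intersection with $\pi_Ua$. By (P1) and (P4), this gives the required bound for all nonperipheral $V\sqsubseteq U$.

Do this in each such component. The remaining domains in $F$ are annuli about $\partial F$, and we treat them last, by Dehn twists. By (P5), each of these boundedly many steps changes the bounds already obtained by a bounded amount.
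\end{proof}

\begin{lem}\label{lem:compare}
For every $R$ there is $K$ with the following property. Let $b,c$ be curves cutting a domain $U$, and let $\phi\in\Mod(U)$. Suppose $d_U(b,c)\ge K$, and $d_V(b,\phi c)\le R$ for every $V\sqsubseteq U$ cut by both $b$ and $\phi c$. Then $i(b,\phi c)<i(b,c)$.
\end{lem}

\begin{proof}
Realize $b$ and $c$ as geodesics in a complete hyperbolic metric. If $U$ is an annulus, realize it as the standard collar of its core. Otherwise take the region with geodesic boundary and remove a very thin collar of the boundary. Call the components of $b\cap U$ and $c\cap U$ \emph{pieces}, and let $m$ and $n$ be their numbers. Let $o$ be the number of crossings of $b$ and $c$ outside $U$. Represent $\phi$ by a homeomorphism supported in $U$.

Suppose first that $U$ is an annulus. In the annular cover, a geodesic crossing the core winds at most half a turn on each side of the collar. So the relative twisting of a piece of $b$ and a piece of $c$ agrees, up to a bounded error, with that of $b$ and $c$ in $\CC(U)$. The $k$-th power of the Dehn twist adds $k$ to both, again up to a bounded error. After tightening the pieces of $\phi c$ relative to their endpoints, we get
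$$i(b,c)\ge o+(K-C)mn,\qquad i(b,\phi c)\le o+(R+C)mn.$$
This proves the annular case. Together with (P5), it gives a constant $K_0$ such that, if two curves have distance at least $K_0$ in an annulus, twisting one of them in that annulus can lower their intersection number.

Now suppose $U$ is not an annulus. Distance in $\CC(U)$ is at most linear in the intersection number. Hence every piece of $b$ crosses every piece of $c$ at least $K/C-C$ times, and
$$i(b,c)\ge o+(K/C-C)mn.$$
It suffices to show that $i(b,\phi c)\le o+R_1mn$, with $R_1$ depending only on $R$.

Let $\alpha$ and $\beta$ be pieces of $b$ and $c$. By (P4) and (P6), the surgery curves of $\alpha$ and of $\phi\beta$ have intersection numbers bounded in terms of $R$. (A closed piece is its own surgery curve.) Each arc lies in a pair of pants cut off by its surgery curves, and simple arcs in a pair of pants meet at most twice. So, if endpoints may slide along $\partial U$, then $\alpha$ and $\phi\beta$ can be made to meet at most $R_2=R_2(R)$ times.

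Isotope $\phi(c\cap U)$ into minimal position with $b\cap U$ in this sense. Then reconnect its endpoints to $c\setminus U$ through collars of $\partial U$, by disjoint strands that wind less than two full turns. The result is $T\phi c$ for some multitwist $T$ about $\partial U$, and
\begin{equation}\label{eq:twist}
i(b,T\phi c)\le o+(R_2+8)mn.
\end{equation}
Replace $T$ by a multitwist $\prod T_\gamma^{k_\gamma}$ about $\partial U$ that minimizes the left side. We may assume $k_\gamma=0$ unless $\gamma$ is crossed by both $b$ and $c$. For such $\gamma$, minimality gives $d_\gamma(b,T\phi c)<K_0$, while $d_\gamma(b,\phi c)\le R$ by hypothesis. So $|k_\gamma|\le K_0+R+C$ by (P5). Finally,
$$i(b,\phi c)\le i(b,T\phi c)+\sum_\gamma|k_\gamma|\,i(b,\gamma)\,i(c,\gamma),$$
and the sum is at most $4(K_0+R+C)mn$. With \eqref{eq:twist}, this gives $R_1$.
\end{proof}

\begin{prop}\label{prop:block}
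For every $B$ there is $K_1(B)$ with the following property. Let $v_0,\dots,v_n$ be an $a$-minimal path and $U$ a domain. Suppose that $v_j,\dots,v_l$ cut $U$, that $v_{j-1}$ and $v_{l+1}$ miss $U$, and that $l-j<B$. Then $d_U(a,v_t)\le K_1(B)$ for $j\le t\le l$.
\end{prop}

\begin{proof}
We construct $\phi_{j-1}=1,\phi_j,\dots,\phi_l$ in $\Mod(U)$ such that the vertices $v'_t=\phi_tv_t$ form a path and
\begin{equation}\label{eq:induct}
d_V(a,v'_t)\le C(t-j+1)\quad\text{for every $V\sqsubseteq U$ cut by $v'_t$.}
\end{equation}
For $t=j-1$ this is vacuous. Suppose $\phi_t$ is defined. The domains $V\sqsubseteq U$ missed by $v'_t$ are those contained in the subsurface $F$ obtained by cutting $U$ along $\sigma(v'_t)$, in geodesic position. Apply Lemma \ref{lem:adjust} to $F$ and $y=\sigma(\phi_tv_{t+1})$, and put $\phi_{t+1}=\psi\phi_t$.

Since $\G$ is geometric, $\psi$ fixes $v'_t$. So $v'_tv'_{t+1}$ is the image of the edge $v_tv_{t+1}$ under $\phi_{t+1}$. Let $V\sqsubseteq U$ be cut by $v'_{t+1}$. If $v'_t$ misses $V$, then \eqref{eq:induct} follows from the choice of $\psi$. Otherwise it follows from the induction hypothesis and $d_V(v'_t,v'_{t+1})\le C$.

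As $\phi_l$ fixes $v_{l+1}$, replacing $v_j,\dots,v_l$ by $v'_j,\dots,v'_l$ gives a path with the same length and endpoints. Let $K$ be given by Lemma \ref{lem:compare} for $R=CB$, and suppose $d_U(a,v_t)>K+C(B+2)$ for some $t\in[j,l]$. Take any $t\in[j,l]$ and any curves $b\in a$ and $c\in\sigma(v_t)$. If both cut $U$, then $d_U(b,c)\ge K$, so $i(b,\phi_tc)<i(b,c)$. If one of them misses $U$, the two numbers are equal. The first case occurs because $a$ fills, and this contradicts minimality.
\end{proof}

\section{Rational length spectrum}\label{sec:rational}

In this section we prove Theorem \ref{thm:axis}. Passing to $f^{m_0}$ does not change the ratio $\tau/\tau_W$. So by (P8) we may assume that there is a geodesic $(w_i)_{i\in\Z}$ in $\CC(W)$ with $fw_i=w_{i+L}$, where $L=\tau_W(f)\ge1$. Write $\tau=\tau(f)$, so that $\tau\le\rho L$. Since $W$ is a witness, $\pi_W$ is Lipschitz on $\G$, and so $\tau>0$.

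The group $H=H_W$ is normalized by $f$, and it has bounded orbits by Lemma \ref{lem:elliptic}. Since $(f^k\eta)^n\in f^{kn}H$, we have
\begin{equation}\label{eq:tau}
\tau(f^k\eta)=|k|\tau\qquad(k\in\Z,\ \eta\in H).
\end{equation}

\subsection{Heights}

For a system $y$ cutting $W$, let the \emph{height} $h(y)$ be the least index of a vertex $w_i$ closest to $\pi_Wy$. Then $h(f^k\eta y)=h(y)+kL$ for $\eta\in H$. By hyperbolicity of $\CC(W)$, the heights of adjacent vertices of $\G$ differ by at most a constant $C_1$. Fix a constant $E$, sufficiently large in terms of $S$ and $\G$ only.

Let $V\ne W$ be a domain that is not disjoint from $W$. We define two subsets $\lambda_V^-,\lambda_V^+$ of $\CC(V)$. If $V$ overlaps or contains $W$, both are $\pi_V(\partial W)$. If $V\sqsubseteq W$, they are the projections of the rays
$$\{w_i: i\le h(\partial V)-E/2\}\quad\text{and}\quad\{w_i: i\ge h(\partial V)+E/2\}.$$
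By (P1) and (P3), each set has diameter at most $C$.

\begin{lem}\label{lem:ends}
Suppose $\partial V$ and a bounded system $y$ cut $W$. If $h(y)\le h(\partial V)-E/2$, then $y$ cuts $V$ and $d_V(y,\lambda_V^-)\le C$. If $h(y)\ge h(\partial V)+E/2$, the same holds with $\lambda_V^+$.
\end{lem}

\begin{proof}
If $V$ overlaps $W$, then $d_W(y,\partial V)$ is large and (P2) applies. Otherwise $V\sqsubseteq W$. In the first case of the statement, join a curve of $\pi_Wy$ to $w_i$ by a geodesic of $\CC(W)$, with $i$ very negative. By hyperbolicity its vertices have height at most $h(y)+C$. So they are far from $\partial V$ and cut $V$. Now apply (P3) and (P4). The second case is symmetric.
\end{proof}

\subsection{Good vertices}

A vertex $v$ is \emph{$K$-good} if $d_W(v,w_{h(v)})\le K$ and
$$\min\{d_V(v,\lambda_V^-),\,d_V(v,\lambda_V^+)\}\le K$$
for every domain $V\neq W$ that is cut by $v$ and is not disjoint from $W$.

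\begin{lem}\label{lem:count}
There is $P=P(K,\G)$ such that the $K$-good vertices lie in at most $PL$ orbits of $\langle f\rangle H$.
\end{lem}

\begin{proof}
The set of $K$-good vertices is $f$-invariant. So it is enough to show that those of a given height $k$ lie in at most $P$ orbits of $H$. Fix a bounded filling system $a$. By Lemma \ref{lem:adjust}, applied to the complement of $W$, each such vertex has an $H$-translate $v$ with $d_V(a,v)\le C$ for every $V$ that is disjoint from $W$ and cut by $v$. This translate has height $k$ and is $(K+C)$-good. Indeed, (P5) applies to the nonperipheral $V\sqsubseteq W$, and $H$ preserves $\partial W$ and permutes the domains that overlap or contain $W$.

For every domain $V$, the projections of these translates therefore lie in two balls of radius $K+C$. By (P7), the translates involve a bounded number of curves. The fibers of $\sigma$ have uniformly bounded size, so the number of translates is bounded.
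\end{proof}

Put $E_1=2E+C_1$ and $r=\lceil4\rho E_1\rceil$. Fix a vertex $x$. For a large integer $N$, let $n=d(x,f^Nx)$. Choose a bounded filling system $a$ with $h(a)\le h(x)-C_1n-E$, by applying a very negative power of $f$ to any bounded filling system. Let $v_0,\dots,v_n$ be an $a$-minimal geodesic from $x$ to $f^Nx$. Then $h(a)\le h(v_t)-E$ for all $t$.

Call a time $t$ \emph{fast} if there are times $t^-,t^+$ within $r$ of $t$ and on opposite sides of $t$, in either order, such that
$$h(v_{t^-})\le h(v_t)-E,\qquad h(v_{t^+})\ge h(v_t)+E.$$
If the height changes by at least $E_1$ across an interval of length at most $r$, then the interior of that interval contains a fast time. Namely, take the first time at which the height has moved by at least $E$ in that direction.

\begin{lem}\label{lem:fast}
There is $K=K(r,\G)$ such that $v_t$ is $K$-good at every fast time $t$.
\end{lem}

\begin{proof}
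A geodesic of $\CC(W)$ from $\pi_Wv_t$ to $\pi_Wv_{t^+}$ has length at most $Cr$. Its endpoints have heights at least $E$ apart, so it passes near $w_{h(v_t)}$. This bounds $d_W(v_t,w_{h(v_t)})$.

Suppose $V$ properly contains $W$. Then every vertex cuts $V$. Choose curves in $\pi_Vv_{t^-}$ and $\pi_Vv_{t^+}$ that cut $W$. They are within $Cr$ of $\pi_Vv_t$, and by (P4) they are far apart in $\CC(W)$. By (P3), a geodesic joining them in $\CC(V)$ has a vertex missing $W$. Hence $d_V(v_t,\partial W)\le Cr$.

It remains to treat a domain $V$, cut by $v_t$, whose boundary cuts $W$. If $|h(\partial V)-h(v_t)|\ge E/2$, Lemma \ref{lem:ends} applies to $v_t$. Otherwise that lemma gives
$$d_V(v_{t^-},\lambda_V^-)\le C,\qquad d_V(v_{t^+},\lambda_V^+)\le C,\qquad d_V(a,\lambda_V^-)\le C.$$
Let $[j,l]$ be the maximal interval containing $t$ on which the geodesic cuts $V$. If it contains $t^-$ or $t^+$, then $v_t$ is within $Cr$ of $\lambda_V^-$ or $\lambda_V^+$ in $\CC(V)$. If not, it lies strictly between $t^-$ and $t^+$. Then Proposition \ref{prop:block} gives $d_V(v_t,\lambda_V^-)\le K_1(2r)+C$.
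\end{proof}

\subsection{Proof of Theorem \ref{thm:axis}}

Let $\Omega$ consist of $x$ and one vertex from each $\langle f\rangle H$-orbit that contains a $K$-good vertex. This set does not depend on $N$, and $|\Omega|\le(P+1)L$. Below, the terms $O(1)$ and $o(N)$ may depend on $f$, and $N$ tends to infinity.

Let $0=t_0<\dots<t_e=n$ list the two endpoints and the fast times. Write $v_{t_i}=f^{k_i}\eta_is_i$ with $\eta_i\in H$ and $s_i\in\Omega$, where $s_0=s_e=x$, $k_0=0$ and $k_e=N$. Put $\ell_i=t_i-t_{i-1}$ and $\Delta_i=k_i-k_{i-1}$.

First we bound the gaps. Since $H$ has bounded orbits, $v_{t_i}$ is within $O(1)$ of $f^{k_i}x$. So
$$\ell_i\le2\tau|\Delta_i|+O(1)\le2\rho L|\Delta_i|+O(1).$$
There is no fast time strictly between $t_{i-1}$ and $t_i$, so comparing heights gives $L|\Delta_i|\le E_1\ell_i/r+O(1)$. By the choice of $r$, we obtain $\ell_i\le\ell_i/2+O(1)$. Hence $\ell_i$ and $|\Delta_i|$ are at most a constant $B_f$ independent of $N$.

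Next we count the fast times. Divide $[0,n]$ into at most $n/r+1$ intervals of length at most $r$. The total change of height is $NL$. Since $n=N\tau+o(N)$, the intervals with no interior fast time contribute at most $E_1(n/r+1)\le NL/4+o(N)$. Every other interval contributes at most $C_1r$. Therefore
\begin{equation}\label{eq:density}
e\ge\frac{3NL}{4C_1r}-o(N).
\end{equation}

Let $Q$ be the finite directed graph with vertex set $\Omega$ that has an edge from $s$ to $s'$ labelled $(\ell,k)$ whenever $1\le\ell\le B_f$, $|k|\le B_f$, and $d(s,f^k\eta s')=\ell$ for some $\eta\in H$. A closed walk at $s$ whose labels sum to $(\ell,k)$ gives an element $g=f^k\eta$ with $d(s,gs)\le\ell$. By \eqref{eq:tau}, its \emph{excess} $\ell-k\tau$ is nonnegative. If the excess is zero, then $k\ge1$ and $d(s,gs)=\tau(g)=\ell$. In that case $d(s,g^js)=j\ell$ for all $j\ge0$, so the $\langle g\rangle$-translates of a geodesic from $s$ to $gs$ form a geodesic translated by $g$.

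The geodesic $v_0,\dots,v_n$ gives a closed walk in $Q$ with $e$ edges, label sum $(n,N)$, and excess $o(N)$. Decompose it into simple cycles. As $Q$ has finitely many simple cycles, those of positive excess are used $o(N)$ times. The remaining cycles have $e-o(N)$ edges in all, and their exponents $k$ sum to $N+o(N)$. By \eqref{eq:density}, for large $N$ one of them has at least $kL/(2C_1r)$ edges. A simple cycle has at most $|\Omega|$ edges, so this one has
$$k\le2C_1r(P+1).$$
The bound depends only on $\G$ and $\rho$, and $k\tau=\ell$ is an integer. \qed

\section{Discrete rational length spectrum}\label{sec:discrete}

To deduce the main theorem we need the following standard observation; compare \cite{MS,Vok}.

\begin{lem}\label{lem:witness}
If $\G$ is hyperbolic, then no two distinct witnesses are disjoint, and no witness is an annulus.
\end{lem}

\begin{proof}
Suppose $W_1,W_2$ are distinct disjoint witnesses, numbered so that $W_2$ is not peripheral in $W_1$. Choose $\phi_i\in\Mod(W_i)$ loxodromic on $\CC(W_i)$. By projecting to $W_2$ and to $W_1$, we find $\varepsilon,M>0$ such that $d(x,\phi_1^m\phi_2^nx)$ is at least $\varepsilon|n|-M$ and at least $\varepsilon|m|-M|n|-M$. So $\Z^2$ embeds quasi-isometrically in $\G$, which is impossible.

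Suppose an annulus with core $\gamma$ is a witness. Since $\xi(S)\ge2$, some component of $S\setminus\gamma$ is a domain. Every curve crossing $\gamma$ cuts this component, so it is a second witness, disjoint from the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Apply Theorem \ref{thm:axis} with $W=S$, for which $H_W$ is trivial. If $\tau(f)\le R$ with $R\geq 1$, then by (P8) we may take $\rho=m_0R$. So the lengths up to $R$ have bounded denominators.

(2) By the Nielsen--Thurston classification \cite{FM}, there is $m=m(S)$ such that each $f^m$ is a product of commuting pseudo-Anosovs and twists supported in pairwise disjoint domains. If none of these domains is a witness, then $\tau(f)=0$ by Lemma \ref{lem:elliptic}. Otherwise one of them is a witness $W$, and by Lemma \ref{lem:witness} we can apply Theorem \ref{thm:axis} to $f^m$ and $W$. When $\tau(f)\le R$ we may take $\rho=mm_0R$, and we conclude as in (1).

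(3) Here one value of $\rho$ works for all pseudo-Anosovs, and all other elements have bounded orbits. So $\kappa!$ is a uniform power and a common denominator.
\end{proof}

\begin{rem}
On a non-hyperbolic graph, Theorem \ref{thm:axis} does not cover every reducible element. For instance, it does not decide whether a product of pseudo-Anosovs on two disjoint domains has rational length on the pants graph.
\end{rem}

\section{Examples}\label{sec:examples}

In this section we prove Theorem \ref{thm:arc}. Thus $\G=\A(S)$, the genus is at least $8$, and $p$ is a puncture.

\subsection{Forcing paths through subsurfaces}

Large projections are a standard way to force geodesics in the curve graph, see for instance \cite{IJK}. The next lemma is a version for the arc graph. Its repeated use of Behrstock's inequality follows \cite{CLM}.

\begin{lem}\label{lem:force}
There is $\Lambda$ with the following property. Let $(Y_i)_{i\in\Z}$ be non-annular domains such that $Y_i$ overlaps $Y_{i+1}$ and $d_{Y_i}(\partial Y_{i-1},\partial Y_{i+1})\ge\Lambda$ for all $i$. Suppose the set $X_i$ of arcs missing $Y_i$ is nonempty for each $i$, and let $s<t$.
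\begin{enumerate}
\item A path from $X_s$ to $X_t$ that avoids $k$ of the sets $X_{s+1},\dots,X_{t-1}$ has length at least $4k$.
\item For $e_s\in X_s$ and $e_t\in X_t$, there are $e_i\in X_i$, $s<i<t$, with
$$d(e_s,e_t)\ge\sum_{i=s+1}^t\min\{d(e_{i-1},e_i),2\}.$$
\item If $fY_i=Y_{i+L}$ for all $i$, with $L\ge1$, then every $f$-periodic curve misses every $Y_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $C$ as in (P1)--(P3). Say that an arc or multicurve $y$ cutting $Y_j$ is \emph{behind} $Y_j$ if $d_{Y_j}(y,\partial Y_{j-1})\le C$, is \emph{ahead} of $Y_j$ if $d_{Y_j}(y,\partial Y_{j+1})\le C$, and is \emph{midway} otherwise. For $\Lambda>2C$ these cases are exclusive.

If $y$ cuts $Y_j$ and is not ahead of it, then by (P2) it is behind $Y_{j+1}$, and hence behind every later domain. In particular, $y$ is midway for at most one index. If $y$ misses $Y_j$, then by (P1) it misses $Y_{j+1}$ or is behind it. So an arc of $X_s$ misses or is behind each later domain. The symmetric statements hold as well.

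(1) A path avoiding $X_j$ starts behind $Y_j$ and ends ahead of it, and its projection moves at most $C$ per step. For large $\Lambda$ it has at least four interior vertices that are midway for $j$. Different indices give different vertices.

(2) Use induction on $t-s$, the case $t-s=1$ being clear. If a geodesic from $e_s$ to $e_t$ meets an intermediate $X_j$, split it there. If not, its length is at least $4(t-s-1)\ge2(t-s)$, and any choice of the $e_i$ works.

(3) Suppose a periodic curve $\gamma$ cuts some $Y_j$. By symmetry we may assume it is not ahead of $Y_j$. Then it is behind all later domains, and by periodicity it is behind all the $Y_i$. On the other hand, $\partial Y_j$ is ahead of $Y_i$ whenever $i<j$, so the $Y_i$ are distinct. Hence $d_{Y_i}(\gamma,\partial Y_0)\ge\Lambda-2C$ for all $i<0$, contrary to (P3).
\end{proof}

\subsection{Layers and gates}

Let $A_0=\R/\Z\times(-\infty,1]$, whose end will be the puncture $p$. Let $A,A_1,A_2,O,O'$ be copies of $\R/\Z\times[0,1]$. A \emph{band at angle $\theta$} joins the top circle of one cylinder to the bottom circle of another. It is attached along short intervals centered at $\theta$, which it matches by the identity. We use three surfaces, called \emph{layers}.
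\begin{itemize}
\item $Z$ consists of $A_0,A_1,A_2,O$, joined in this order by bands at angle $0$.
\item $Z^+$ is obtained from $Z$ by replacing the band from $A_1$ to $A_2$ with two bands, at angles $\pm\frac14$.
\item $Z^-$ consists of $A_0,A,O$, joined by bands at angle $0$.
\end{itemize}

A \emph{passage} is an arc from the bottom to the top of a cylinder, and its \emph{twist} is its total change of angle, a real number. For $x,y\in\Z$, the \emph{lasso} $c(x,y)$ is the following arc of $Z$. It leaves $p$, crosses $A_1$ and $A_2$ by passages of twists $x$ and $y$, goes once around $O$, and returns to $p$ alongside itself. In the same way $Z^-$ has lassos $c^-(x)$ for $x\in\Z$, and $Z^+$ has lassos $c^+(x,y)$ for $x\in\pm\frac14+\Z$ with $x+y\in\Z$.

Let $\omega$ be the homeomorphism of $Z^+$ given by $(\theta,s)\mapsto(\theta+s/2,s)$ on $A_1$ and by $(\theta,s)\mapsto(\theta+(1-s)/2,s)$ on $A_2$, which exchanges the two middle bands and is the identity elsewhere. There are two embeddings $\iota_1,\iota_2\colon Z^-\to Z$ with
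$$\iota_1c^-(x)=c(x,0),\qquad\iota_2c^-(x)=c(0,x+1).$$
The first sends $A$ to $A_1$ and runs the next band straight across $A_2$. The second runs the first band straight across $A_1$ and sends $A$ to $A_2$ with a full twist.

Add to $Z$ the cylinder $O'$ and three bands at angle $\frac12$ joining $A_0,A_1,A_2,O'$. Call the result $\Sigma$, and construct $\Sigma^+$ from $Z^+$ in the same way. The three new bands and the four cylinders they meet form a subsurface $Z'$, which we identify with $Z$ by rotation through $\frac12$. A \emph{gate} from one layer to another is a pair of embeddings of these layers into $\Sigma$ or $\Sigma^+$. We use the following gates.
$$\begin{array}{l|c|c|c|c}
\text{gate}&\text{layers}&\text{surface}&\text{first embedding}&\text{second embedding}\\\hline
\text{copy}&Z\to Z&\Sigma&Z&Z'\\
\text{load}&Z^-\to Z&\Sigma&\iota_2&Z'\\
\text{test}&Z\to Z^-&\Sigma&Z'&\iota_1\\
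\text{open}&Z\to Z^+&\Sigma^+&Z'&Z^+\\
\text{close}&Z^+\to Z&\Sigma^+&\omega&Z'
\end{array}$$

With $p$ filled in, $\Sigma$ and $\Sigma^+$ have first Betti number at most $7$. So they embed in $S$ with connected complement of positive genus. Such embeddings preserve essentiality, distinctness and intersection numbers of arcs and curves. Each embedded layer then has connected complement too.

\begin{lem}\label{lem:gates}
The following hold.
\begin{enumerate}
\item No arc of $Z'$ is isotopic to an arc of $Z$ in $\Sigma$, or to an arc of $Z^+$ in $\Sigma^+$. The only common curves are the cores of $A_1$ and $A_2$.
\item In $\Sigma$, an arc of $Z$ and an arc of $Z'$ are disjoint if and only if they are lassos with the same coordinates. Any lasso of $Z$ is within distance $2$ of any lasso of $Z'$.
\item There is an arc $e$ of $Z^+$ such that $e$ is disjoint from the lasso $c(x,y)$ of $Z'$ and $\omega e$ is disjoint from the lasso $c(x',y')$ of $Z'$ if and only if $(x',y')$ equals $(x,y)$ or $(x+1,y-1)$.
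\end{enumerate}
\end{lem}

\begin{proof}
Put arcs in minimal position with the cocores of the bands. This cuts each arc into \emph{segments} in the cylinders, which are well defined up to isotopy. Disjoint arcs can be put in this position simultaneously. A segment with both ends on the same band goes once around its cylinder.

(1) An arc of $Z'$ crosses the cocore at angle $\frac12$ next to $A_0$, and the other arcs do not. A common curve crosses no cocore, so it is the core of a cylinder. Homology excludes the cores of $O$ and $O'$.

(2) Let $e\subset Z$ and $e'\subset Z'$ be disjoint. Both enter $A_1$ from below. A segment of one with both ends on the bottom of $A_1$ would cut off a disk containing the entrance of the other, which could then not continue. So both arcs contain a passage of $A_1$. They enter $A_2$, and the same argument gives passages of $A_2$.

Now each arc has a ray in $A_0$ and passages in $A_1$ and $A_2$. These prevent the other arc from turning back in any of the three cylinders. Also, passages starting at angles $0$ and $\frac12$ are disjoint only if their twists differ by less than $\frac12$. So $e$ and $e'$ are lassos with the same coordinates. The converse is clear.

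For the last assertion, leave $p$ through the band at angle $0$, follow the bottom circle of $A_1$ to angle $\frac12$, and return to $p$ through the band there. This arc is essential and is disjoint from every lasso of $Z$ and of $Z'$.

(3) The lasso $c(x,y)$ of $Z'$ contains a passage of $A_1$ starting at $(\frac12,0)$ with twist $x$, and a passage of $A_2$ ending at $(\frac12,1)$ with twist $y$. Applying $\omega^{-1}$ to the passages of $c(x',y')$ gives passages through the same two points, with twists $x'-\frac12$ and $y'+\frac12$. Every segment of $e$ in $A_1$ or $A_2$ can be made disjoint from each of these four passages.

On each circle carrying the two middle bands, the passages end at angles $\frac12$ and $0$, one in each gap between the bands. So no segment of $e$ in $A_1$ or $A_2$ has both ends on the same circle. Thus $e$ crosses $A_1$ with some twist $u\in\pm\frac14+\Z$, and then crosses $A_2$ with some twist $w$, where $u+w\in\Z$. Moreover,
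$$|u-x|,\quad|u-x'+\tfrac12|,\quad|w-y|,\quad|w-y'-\tfrac12|$$
are all less than $\frac12$. Either $(u,w)=(x-\frac14,y+\frac14)$ and $(x',y')=(x,y)$, or $(u,w)=(x+\frac14,y-\frac14)$ and $(x',y')=(x+1,y-1)$. Both possibilities are realized by $e=c^+(u,w)$.
\end{proof}

\subsection{From gates to mapping classes}

Fix an embedding of each layer in $S$ with connected complement and with puncture $p$. All embeddings preserve orientation. By the classification of surfaces, any two such embeddings of a layer differ by a homeomorphism of $S$. For each layer $P$, choose a pseudo-Anosov $\phi_P$ of $S\setminus P$, extended by the identity.

Consider a bi-infinite sequence of gates of period $L$, in which the $i$-th gate goes from $P_{i-1}$ to $P_i$. Embed the surface of this gate in $S$ so as to extend the fixed embedding of $P_{i-1}$. Let $g_i$ be a homeomorphism of $S$ carrying the fixed embedding of $P_i$ to the second embedding of the gate. Make these choices periodically, and define
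$$u_0=1,\qquad u_i=u_{i-1}\,g_i\,\phi_{P_i}^{\,J},\qquad Y_i=u_i(S\setminus P_i),\qquad f=u_L.$$
Then $u_{i+L}=fu_i$.

The domains $Y_{i-1}$ and $Y_i$ share a handle. They are not nested, since by Lemma \ref{lem:gates}(1) each is missed by an arc that cuts the other. So they overlap. Also
$$d_{Y_i}(\partial Y_{i-1},\partial Y_{i+1})=d_{S\setminus P_i}\bigl(\phi_{P_i}^{-J}g_i^{-1}\partial P_{i-1},\ g_{i+1}\partial P_{i+1}\bigr),$$
which is at least $\Lambda$ for all $i$ once $J$ is large. Fix such a $J$. Lemma \ref{lem:force} now applies, and $X_i$ is the image under $u_i$ of the set of arcs of $P_i$.

A \emph{chain} is a sequence of arcs $e_i$ of the layers $P_i$. The \emph{cost} of its $i$-th step is $\min\{d(u_{i-1}e_{i-1},u_ie_i),2\}$. Since $\phi_{P_i}$ fixes $e_i$, the distance here is that between the images of $e_{i-1}$ and $e_i$ in the $i$-th gate. So the cost is $1$ if these images are disjoint, and $2$ otherwise. By Lemma \ref{lem:force}(2), the distance between arcs of $X_s$ and $X_t$ is at least the least total cost of a chain joining them.

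\subsection{Arbitrary denominator}

\begin{proof}[Proof of Theorem \ref{thm:arc}(1)]
Fix $q\ge2$. A \emph{round} consists of a load gate, then $q-2$ repetitions of the triple (open, close, copy), then any number of copy gates, and finally a test gate. It goes from $Z^-$ to $Z^-$, and it can have any length that is at least $3q-4$.

Consider a chain through one round in which every step costs $1$. Each layer $Z$ in the round is next to a load, copy or test gate, so its arc is a lasso by Lemma \ref{lem:gates}(2). The first of these lassos has the form $c(0,y)$, and the chain starts at $c^-(y-1)$. By Lemma \ref{lem:gates}(3), the last is $c(j,y-j)$ with $0\le j\le q-2$. The test gate requires $j=y$. So the chain leads
$$\text{from}\quad c^-(y-1)\quad\text{to}\quad c^-(y),\qquad\text{where }0\le y\le q-2.$$
Conversely, such a chain exists for each of these values of $y$. It follows that a chain through $q$ consecutive rounds has at least one step of cost $2$.

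One such step is enough to go from $c^-(-1)$ back to $c^-(-1)$ in $q$ rounds. Indeed, $q-1$ rounds lead to $c^-(q-2)$. At the next load gate, move to the lasso $c(-1,0)$, which is at distance $2$ by Lemma \ref{lem:gates}(2). Then keep these coordinates for the rest of the round.

Now let one period consist of $s$ rounds with $L$ gates in total, and let $e=c^-(-1)\in X_0$. The two preceding paragraphs give $d(e,f^{qk}e)=qkL+sk$ for all $k\ge1$. Hence
$$\tau(f)=L+\frac sq.$$
Every number in $\frac1q\Z$ that is at least $3q^2$ has this form with $1\le s\le q$ and $L\ge s(3q-4)$.

It remains to see that $f$ is pseudo-Anosov. By Lemma \ref{lem:force}(3), a periodic curve would lie in every $u_iP_i$. By Lemma \ref{lem:gates}(1), it would be the core of $A_1$ or $A_2$ in every gate, with the same index throughout a round. The load gate forces the index $2$, because the image of $\iota_2$ misses a passage of $A_1$. In the same way the test gate forces the index $1$. So $f$ has no periodic curve.
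\end{proof}

\subsection{A loxodromic without an axis}

\begin{proof}[Proof of Theorem \ref{thm:arc}(2)]
Modify the copy gate by precomposing its second embedding with a Dehn twist in $A_1$, so that the steps of cost $1$ are exactly those from $c(x,y)$ to $c(x+1,y)$. Repeat this gate with period $L=1$. Since every step costs at least $1$, we have $d(X_s,X_t)\ge|t-s|$. In particular, the sets $X_i$ are pairwise disjoint. For $e=c(0,0)\in X_0$, a chain with a single step of distance $2$ gives $k\le d(e,f^ke)\le k+1$. So $\tau(f)=1$.

Suppose $f^m$ preserves a geodesic $\gamma$, with $m\ge1$. Then it translates $\gamma$ by $m$. If $\gamma$ contains an arc $v\in X_i$, then $d(v,f^mv)=m$. Lemma \ref{lem:force}(2) gives a chain of $m$ steps of cost $1$ that begins and ends at the same arc of $Z$. This is impossible, since each step increases $x$.

So $\gamma$ avoids every $X_i$. Join $e$ to $\gamma$ by a path of length $\ell$. Using this path, its translate by $f^{mk}$, and $\gamma$, we get a path of length $mk+2\ell$ from $e$ to $f^{mk}e$ that meets at most $2\ell$ of the sets $X_i$. By Lemma \ref{lem:force}(1), its length is at least $4(mk-1-2\ell)$. This is false for large $k$.
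\end{proof}

\begin{thebibliography}{BKKS21}

\bibitem[BKKS21]{BKKS} H. Baik, C. Kim, S. Kwak and H. Shin, \emph{On translation lengths of Anosov maps on the curve graph of the torus}, Geom. Dedicata 214 (2021); arXiv:1908.00472.

\bibitem[BSS21]{BSS} H. Baik, D. Seo and H. Shin, \emph{On the finiteness property of hyperbolic simplicial actions: the right-angled Artin groups and their extension graphs}, arXiv:2103.13983.

\bibitem[Beh06]{Beh} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).

\bibitem[BMM16]{BMM} J. Birman, D. Margalit and W. Menasco, \emph{Efficient geodesics and an effective algorithm for distance in the complex of curves}, Math. Ann. 366 (2016).

\bibitem[Bow08]{Bow} B. Bowditch, \emph{Tight geodesics in the curve complex}, Invent. Math. 171 (2008).

\bibitem[CR07]{CR} Y.-E. Choi and K. Rafi, \emph{Comparison between Teichm\"uller and Lipschitz metrics}, J. Lond. Math. Soc. 76 (2007).

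\bibitem[CLM12]{CLM} M. Clay, C. Leininger and J. Mangahas, \emph{The geometry of right-angled Artin subgroups of mapping class groups}, Groups Geom. Dyn. 6 (2012).

\bibitem[Con97]{Con} G. Conner, \emph{A class of finitely generated groups with irrational translation numbers}, Arch. Math. 69 (1997).

\bibitem[Del96]{Del} T. Delzant, \emph{Sous-groupes distingu\'es et quotients des groupes hyperboliques}, Duke Math. J. 83 (1996).

\bibitem[FM12]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Gen22]{Gen} A. Genevois, \emph{Translation lengths in crossing and contact graphs of (quasi-)median graphs}, arXiv:2209.06441.

\bibitem[Gro87]{Gro} M. Gromov, \emph{Hyperbolic groups}, in Essays in group theory, Springer, 1987.

\bibitem[IJK14]{IJK} A. Ido, Y. Jang and T. Kobayashi, \emph{Heegaard splittings of distance exactly $n$}, Algebr. Geom. Topol. 14 (2014).

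\bibitem[Irm15]{Irm} I. Irmer, \emph{Stable lengths on the pants graph are rational}, New York J. Math. 21 (2015).

\bibitem[MM99]{MM1} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999).

\bibitem[MM00]{MM2} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. 10 (2000).

\bibitem[MS13]{MS} H. Masur and S. Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math. Soc. 26 (2013).

\bibitem[MT17]{MT} Y. Minsky and S. Taylor, \emph{Fibered faces, veering triangulations, and the arc complex}, Geom. Funct. Anal. 27 (2017).

\bibitem[Str23]{Str} B. Strenner, \emph{Fibrations of 3-manifolds and asymptotic translation length in the arc complex}, Algebr. Geom. Topol. 23 (2023).

\bibitem[Vok22]{Vok} K. Vokes, \emph{Hierarchical hyperbolicity of graphs of multicurves}, Algebr. Geom. Topol. 22 (2022).

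\bibitem[Wat16]{Wat1} Y. Watanabe, \emph{Uniform local finiteness of the curve graph via subsurface projections}, J. Knot Theory Ramifications 25 (2016).

\bibitem[Wat17]{Wat2} Y. Watanabe, \emph{Intersection numbers in the curve complex via subsurface projections}, J. Topol. Anal. 9 (2017).

\bibitem[Web15]{Web} R. Webb, \emph{Combinatorics of tight geodesics and stable lengths}, Trans. Amer. Math. Soc. 367 (2015).

\end{thebibliography}

\end{document}
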